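\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\GFT}{\mathsf{GFT}}
\newcommand{\Profit}{\mathsf{Profit}}
\newcommand{\Regret}{\mathsf{Regret}}
\newcommand{\GBB}{\textsf{GBB}}
\newcommand{\OneTrade}{\textnormal{\textsc{One-Trade}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\hg}{\widehat{g}}

\title{One Trade Pays for All:\\
A Short Proof of the Semi-Feedback Regret Bound for Bilateral Trade}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jin \cite{Jin26} proved that a globally budget-balanced fixed-price mechanism
with semi feedback can achieve $\widetilde{O}(T^{2/3})$ regret against
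adversarial values. His mechanism is financed by a separate profit-maximizing
learner, whose analysis is imported from \cite{BCCF24}.

We give a short, self-contained proof in which a single trade finances the whole
horizon. It needs no profit maximization and no concentration inequality, and it
sharpens the bound from $O(T^{2/3}\log^{5/3}T)$ to $8T^{2/3}\ln^{1/3}T+2$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In repeated bilateral trade, an intermediary meets $T$ seller--buyer pairs in
turn and offers each agent a price. It wants its total \textsf{Gains from Trade}
to approach those of the best single price in hindsight. Against adversarial
values, linear regret is unavoidable if no round may run a deficit
\cite{CCCFL24,AFF24}. \textsf{Global Budget Balance} (\GBB), introduced in
\cite{BCCF24}, removes this obstacle by letting earlier profit pay for later
subsidies.

Under \GBB, the optimal regret depends on what the intermediary observes. It is
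$\widetilde{\Theta}(T^{1/2})$ if both values are revealed, and
$\widetilde{\Theta}(T^{3/4})$ if only the agents' decisions are
\cite{BCCF24,CJLZ25}. In between lies \emph{semi feedback} \cite{CJLZ25,LCM25},
where one of the two values is revealed. For this model, \cite{CJLZ25} proved an
$\Omega(T^{2/3})$ lower bound and \cite{Jin26} proved an
$\widetilde{O}(T^{2/3})$ upper bound.

The proof in \cite{Jin26}, the only one we know, runs a variant of Exp3 on about
$T^{1/3}$ price pairs. So coarse a grid needs a total subsidy of about
$T^{2/3}$. This money is raised by the subroutine \textsc{ProfitMax} of
\cite{BCCF24}, whose analysis involves a second, additive--multiplicative grid,
a comparison between optimal profit and optimal \textsf{Gains from Trade}, and a
high-probability bandit bound.

We avoid that part of the argument altogether by using $T^2$ price pairs. The
total subsidy is then at most $1/T$, which one trade at random prices provides.
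The usual Exp3 estimates would be far too noisy on this grid, so we let each
refusal by a buyer count against a whole window of pairs. The window is measured
by \emph{probability under the learner's current distribution}, and hence the
pairs that it misjudges are rarely played. Table~\ref{tbl:compare} compares the
two proofs. Our mechanism does maintain more weights, though still polynomially
many.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l||c|c|}
\hline
 & \cite{Jin26} & This paper \\
\hline\hline
Profit to be raised & $\widetilde{\Theta}(T^{2/3})$ & $1/T$ \\
\hline
First phase & \textsc{ProfitMax} \cite{BCCF24} & wait for one trade \\
\hline
Proof of \GBB & Chernoff bound and a fallback rule & $T\cdot T^{-2}=1/T$ \\
\hline
Regret & $O(T^{2/3}\log^{5/3}T)$ & $8T^{2/3}\ln^{1/3}T+2$ \\
\hline
\end{tabular}
\caption{\label{tbl:compare}Two proofs of the \GBB\ semi-feedback upper bound.}
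\end{table}

\noindent\textbf{Sources of the Ideas.}
The plan of first earning and then spending on near-diagonal price pairs is from
\cite{BCCF24}. Ma, Song, and Tong \cite{MST26} already earn a seed of $1/T$ at
$O(1)$ regret, in a model where interest then compounds it into a large reserve.
From \cite{Jin26} we keep the idea of estimating the buyer's share of the gains
by uniform exploration and the seller's share in the remaining rounds. Earlier
estimators based on uniform prices appear in \cite{CCCFL24,AFF24}, and in
\cite{CCK25} for a one-sided welfare problem. Lemma~\ref{lem:hedge} is the
standard exponential-weights argument \cite{ACFS02}, and optimistically biased
estimates are a familiar device \cite{KNVM14}. With richer feedback,
\cite{CGGG17,DLS26,Zuo26} also exploit the order of prices to share observations
among many of them. Our contribution is to show that the seed suffices without
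any interest, by means of the window estimate. No result of these works is used
as a black box.

\section{Notations and Preliminaries}
\label{sec:prelim}

Write $[n]=\{1,\dots,n\}$ and $[x]_+=\max\{x,0\}$, and let $\ind[\cdot]$ be the
indicator of an event. As in \cite{Jin26}, the horizon $T$ is known and large;
$T\ge 27$ is enough for us.

\medskip\noindent\textbf{Fixed-Price Mechanisms.}
Round $t\in[T]$ has a seller's value $S^t\in[0,1]$ and a buyer's value
$B^t\in[0,1]$. A pair $(p,q)\in[0,1]^2$ offers $p$ to the seller and asks $q$ of
the buyer. It \emph{trades} if $S^t\le p$ and $q\le B^t$, and in that case
\[
\GFT^t(p,q)=B^t-S^t,\qquad \Profit^t(p,q)=q-p.
\]
Both quantities are $0$ otherwise. Note that $\GFT^t(p,q)\ge0$ whenever
$p\le q$. A mechanism chooses a pair $(P^t,Q^t)$ using past feedback and private
randomness, and $Z^t\in\{0,1\}$ records whether this pair trades. The mechanism
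is \GBB\ if $\sum_{t\in[T]}\Profit^t(P^t,Q^t)\ge0$ in every realization.

\medskip\noindent\textbf{Regret Minimization.}
An oblivious adversary draws all $2T$ values from an arbitrary joint
distribution. The benchmark is the best budget-balanced fixed pair. A pair
$(p,q)$ with $p\le q$ never gains more than $(p,p)$, and a pair with $p>q$ is
budget balanced only if it never trades. So, as in \cite{Jin26}, the regret is
the maximum over $p^*\in[0,1]$ of $\E[\sum_{t\in[T]}\Regret^t]$, where
\[
\Regret^t=\GFT^t(p^*,p^*)-\GFT^t(P^t,Q^t).
\]

\noindent\textbf{Semi Feedback.}
After round $t$, the mechanism sees $(S^t,Z^t)$. The other three types of semi
feedback reduce to this one. Seeing $S^t$ and the buyer's decision
$\ind[Q^t\le B^t]$ determines $Z^t$. The two types that reveal $B^t$ in place of
$S^t$ are handled by the reflection $(S,B,P,Q)\mapsto(1-B,1-S,1-Q,1-P)$, which
preserves trades, gains, profit, and the benchmark.

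\section{\texorpdfstring{$O(T^{2/3}\log^{1/3}T)$}{O(T\^{}(2/3) log\^{}(1/3) T)}
Regret under \GBB\ and Semi Feedback}
\label{sec:main}

\begin{theorem}[Upper Bound for Adversarial Values]
\label{thm:main}
For every $T\ge27$ and each type of semi feedback, some \GBB\ fixed-price
mechanism has regret at most $8T^{2/3}\ln^{1/3}T+2$ against adversarial values.
\end{theorem}

By conditioning on the adversary's draw, we may fix the values. We also fix the
price $p^*$. From now on, all expectations are over the mechanism's randomness.

\subsection{Mechanism Design}

The mechanism \OneTrade\ (Algorithm~\ref{alg:main}) has parameters
\[
K=T^2,\qquad \gamma=\Big(\frac{\ln T}{T}\Big)^{1/3},\qquad \eta=\gamma^2 .
\]
Since $T\ge27$, we have $1/K\le\gamma\le1/2$. For $k\in[K]$, \emph{arm} $k$ is
the pair $(p_k,q_k)=(\frac kK,\frac{k-1}K)$. For the analysis, fix an arm $k^*$
with $q_{k^*}\le p^*\le p_{k^*}$. It trades whenever $(p^*,p^*)$ does.

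Call a pair $(p,q)$ \emph{vetoed} in round $t$ if the seller accepts it and the
buyer does not, that is, if $S^t\le p$ and $B^t<q$. The mechanism can tell
whether its posted pair was vetoed, because this means $S^t\le P^t$ and $Z^t=0$.

\begin{algorithm}[ht]
\caption{\label{alg:main}\OneTrade}
\begin{algorithmic}[1]
\State Post a fresh $P^t\sim\mathrm{Unif}[0,1-\frac1T]$ and $Q^t=P^t+\frac1T$ in
each round, until a trade occurs.\label{line:first}
\State Let $T'$ be the round of that trade, or $T'=T$ if there is none.
\For{$t=T'+1,\dots,T$}
  \State Let $w^t$ be the distribution on $[K]$ with
  $w_k^t\propto\exp\big(\eta\sum_{T'<r<t}\hg_k^r\big)$.
  \State Let $F_0^t=0$ and $F_k^t=w_1^t+\dots+w_k^t$ for $k\in[K]$.
  \State Draw $A^t\sim\mathrm{Bern}(\gamma)$ and $U^t\sim\mathrm{Unif}(0,1]$
  independently.
  \If{$A^t=1$}
    \State Post $(U^t,U^t)$.
  \Else
    \State Post the arm $j$ with $F_{j-1}^t<U^t\le F_j^t$.
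    \Comment{Thus $j\sim w^t$.}
  \EndIf
  \For{$k\in[K]$}
    \State $C_k^t\gets A^t\cdot Z^t\cdot\ind[S^t\le p_k\le U^t]$.
    \State $D_k^t\gets(1-A^t)\cdot\ind[\text{the posted pair was vetoed}]
    \cdot\ind[F_k^t-\gamma<U^t\le F_k^t]$.
    \State $\hg_k^t\gets C_k^t/\gamma+[p_k-S^t]_+\cdot(1-D_k^t/\gamma)$.
    \label{line:estimate}
  \EndFor
\EndFor
\end{algorithmic}
\end{algorithm}

Rounds $t\le T'$ form the \emph{first phase}, and the others form the
\emph{second phase}. Line~\ref{line:estimate} mirrors the identity
$B^t-S^t=(B^t-p_k)+(p_k-S^t)$. Its first term estimates the buyer's share. Its
second term grants arm $k$ the seller's share, which is observed, and applies a
penalty if a veto is seen in the window of width $\gamma$ ending at $F_k^t$.
Such a veto concerns an arm $j\le k$, so it proves that arm $k$ is vetoed too.

\subsection{Performance Analysis of \textsc{One-Trade}}

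We begin with the budget and the cost of raising it.

\begin{lemma}[\OneTrade; Budget Balance and the First Phase]
\label{lem:first}
\OneTrade\ is \GBB, and $\E\big[\sum_{t\le T'}\Regret^t\big]\le2$.
\end{lemma}

\begin{proof}
If the first phase has no trade, the total profit is $0$. Otherwise that phase
earns $1/T$, and each of the fewer than $T$ later rounds loses at most
$1/K=1/T^2$. This proves \GBB.

Let $\rho_t$ be the probability that the random pair of Line~\ref{line:first}
would trade in round $t$. It trades exactly when $S^t\le P^t\le B^t-\frac1T$, so
$\rho_t\ge[B^t-S^t]_+-\frac1T$. Its gains are nonnegative, and therefore
$\Regret^t\le[B^t-S^t]_+\le\rho_t+\frac1T$ for $t\le T'$. The sum
$\sum_{t\in[T]}\Pr[t\le T']\,\rho_t$ is the expected number of trades in the
first phase, which is at most $1$. Hence
\[
\E\Big[\sum_{t\le T'}\Regret^t\Big]
\le\sum_{t\in[T]}\Pr[t\le T']\Big(\rho_t+\frac1T\Big)\le2.\qedhere
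\]
\end{proof}

The next lemma is the main step. In expectation, the estimates do not underrate
the benchmark, and they overrate the mechanism by at most $3\gamma$.

\begin{lemma}[\OneTrade; Bias and Second Moment]
\label{lem:estimates}
Fix a round $t$ and a history of the earlier rounds for which $t>T'$. Let $\E_t$
denote expectation conditioned on this history. Then:
\begin{enumerate}
\item[(i)] $\E_t[\hg_{k^*}^t]\ge\GFT^t(p^*,p^*)$;
\item[(ii)] $\E_t[\langle w^t,\hg^t\rangle]\le\E_t[\GFT^t(P^t,Q^t)]+3\gamma$;
\item[(iii)] $\E_t[(\hg_k^t)^2]\le3/\gamma$ for every $k\in[K]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Drop the index $t$, and put $g_k=\GFT(p_k,q_k)$ and $\mu_k=\E[\hg_k]$. Both
$p_k$ and $q_k$ increase with $k$, so the vetoed arms are $m+1,\dots,K$ for some
$0\le m\le K$. Thus $D_k=1$ exactly when $A=0$ and
$\max\{F_m,F_k-\gamma\}<U\le F_k$. Also, $C_k=1$ exactly when $A=1$ and
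$S\le p_k\le U\le B$. It follows that
\begin{equation}
\label{eq:means}
\E[C_k]=\gamma\cdot\ind[S\le p_k]\cdot[B-p_k]_+,
\qquad
\E[D_k]=(1-\gamma)\cdot\min\{\gamma,[F_k-F_m]_+\}.
\end{equation}
Each arm $k$ falls under one of three cases.
\begin{itemize}
\item \emph{The seller rejects it.} Then $\mu_k=g_k=0$.
\item \emph{It trades.} Then $k\le m$, so $\E[D_k]=0$ and
$\mu_k=\max\{B,p_k\}-S$. Since $g_k=B-S$ and $p_k\le B+1/K\le B+\gamma$, we get
$g_k\le\mu_k\le g_k+\gamma$.
\item \emph{It is vetoed.} Then $g_k=0$ and $B<p_k$, so
$\mu_k=(p_k-S)(1-\E[D_k]/\gamma)$. If $F_k-F_m\ge\gamma$, this equals
$(p_k-S)\gamma\le\gamma$.
\end{itemize}
In all three cases, $0\le\mu_k\le1$.

(i) If $(p^*,p^*)$ trades, so does arm $k^*$, and $\mu_{k^*}\ge B-S$. Otherwise
$\GFT(p^*,p^*)=0\le\mu_{k^*}$.

(ii) We have shown that $\mu_k-g_k\le\gamma$ outside the set
$J=\{k>m:F_k-F_m<\gamma\}$, and that $\mu_k-g_k\le1$ on $J$. This set is either
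empty or of the form $\{m+1,\dots,\ell\}$, in which case its total weight is
$F_\ell-F_m<\gamma$. Hence
$\langle w,\mu\rangle\le\langle w,g\rangle+2\gamma$. Finally, the pair $(U,U)$
has nonnegative gains and $\langle w,g\rangle\le1$, so
\[
\E[\GFT(P,Q)]\ge(1-\gamma)\langle w,g\rangle
\ge\langle w,g\rangle-\gamma\ge\langle w,\mu\rangle-3\gamma.
\]

(iii) The estimate $\hg_k$ differs from the constant $[p_k-S]_+$ by at most
$(C_k+D_k)/\gamma$. Here $C_k+D_k\in\{0,1\}$, and its mean is at most $2\gamma$
by \eqref{eq:means}. So $\operatorname{Var}(\hg_k)\le2/\gamma$, and
$\E[\hg_k^2]\le\mu_k^2+2/\gamma\le3/\gamma$.
\end{proof}

The last ingredient is the usual inequality for exponential weights.

\begin{lemma}[\OneTrade; Exponential Weights]
\label{lem:hedge}
In every realization,
\[
\sum_{t>T'}\big(\hg_{k^*}^t-\langle w^t,\hg^t\rangle\big)
\le\frac{\ln K}{\eta}+\eta\sum_{t>T'}\sum_{k\in[K]}w_k^t(\hg_k^t)^2 .
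\]
\end{lemma}

\begin{proof}
Let $W^t=\sum_k\exp(\eta\sum_{T'<r<t}\hg_k^r)$. We have
$\eta\hg_k^t\le\gamma+\gamma^2\le1$, and $e^x\le1+x+x^2$ for $x\le1$. Together
with $\ln y\le y-1$, this gives
\[
\ln\frac{W^{t+1}}{W^t}=\ln\sum_kw_k^te^{\eta\hg_k^t}
\le\eta\langle w^t,\hg^t\rangle+\eta^2\sum_kw_k^t(\hg_k^t)^2 .
\]
Sum over $T'<t\le T$, use $W^{T'+1}=K$ and
$\ln W^{T+1}\ge\eta\sum_{t>T'}\hg_{k^*}^t$, and divide by $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Whether $t>T'$ is decided before round $t$, so we may apply
Lemma~\ref{lem:estimates} term by term to sums over the second phase. Parts (i)
and (ii) give the first inequality below. Lemma~\ref{lem:hedge} and part (iii)
give the second.
\begin{align*}
\E\Big[\sum_{t>T'}\Regret^t\Big]
&\le\E\Big[\sum_{t>T'}\big(\hg_{k^*}^t-\langle w^t,\hg^t\rangle\big)\Big]
+3\gamma T\\
&\le\frac{\ln K}{\eta}+\frac{3\eta T}{\gamma}+3\gamma T.
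\end{align*}
Since $\ln K=2\gamma^3T$ and $\eta=\gamma^2$, the last line equals
$8\gamma T=8T^{2/3}\ln^{1/3}T$. By Lemma~\ref{lem:first}, the first phase adds
at most $2$, and the mechanism is \GBB.
\end{proof}

\end{document}
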